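\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\us}{\mathbf{s}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Extremal numbers and positive matrices]
{Continued fractions of extremal numbers\\ through positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

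\section{Introduction}

By a theorem of Lagrange, the partial quotients of a real quadratic
number $\xi$ are ultimately periodic. In particular they are bounded,
which amounts to saying that $\xi$ is \emph{badly approximable}: the
products $q^2|\xi-p/q|$ with $p/q\in\bQ$ have a positive lower bound.
Quadratic numbers also stand out when one approximates $\xi$ and
$\xi^2$ together. Put $\gamma=(1+\sqrt5)/2$ and consider the system
\begin{equation}\label{eq:DS}
 |x_0|\le X,\quad |x_0\xi-x_1|\le cX^{-1/\gamma},\quad
 |x_0\xi^2-x_2|\le cX^{-1/\gamma}.
\end{equation}
Davenport and Schmidt \cite{DS} showed that, if $\xi$ is neither
rational nor quadratic and $c>0$ is small enough, there are arbitrarily
large $X$ for which $0$ is its only solution in $\bZ^3$. Roy \cite{Rb}
found numbers $\xi$, neither rational nor quadratic, for which a
suitable $c$ gives a non-zero solution for every $X\ge1$. Such numbers
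are called \emph{extremal}.

In \cite{R}, Roy asks whether all of them are badly approximable. After
recasting his earlier work in terms of Fibonacci sequences of matrices,
he proves a sufficient condition for this to hold. He also determines
the continued fraction expansion when the matrices lie in $\GL_2(\bZ)$,
and he gives badly approximable examples of a different kind. We know
of no later proof of these three theorems. The second one is quoted
from \cite{R} in the recent paper \cite{Rm}.

Our main purpose is to give a simpler proof of the sufficient
condition. The proof in \S5 of \cite{R} decomposes both the prefixes
and the suffixes of Fibonacci words, and then controls the errors
accumulated in arbitrarily long products of matrices that are nearly of
rank one. We observe that one change of basis makes two consecutive
matrices of the sequence positive, up to sign. The required estimate
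then expresses the fact that a number lies between two fractions, and
there are no errors to accumulate. The same two lemmas lead to short
proofs of the other two theorems, which we include. We rely only on the
basic properties of continued fractions. No result on extremal numbers
is assumed.

Several of the tools come from earlier work. The change of basis is the
one in Proposition 4.3 of \cite{R}, inspired by Cassels \cite{Ca}. It
is applied there only to admissible sequences in $\GL_2(\bZ)$, and the
point here is that it needs neither restriction. A related reduction of
general extremal numbers appears in \S6 of \cite{Rk}. That the entries
of a product of positive matrices have comparable size is classical
\cite{FK}; see also \cite{ABY} for the general method of invariant
cones, and Lemma 6.2 of \cite{R} for a use of positivity in Roy's
examples. Other borrowings are indicated where they occur.

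\section{Notation and statements of the main results}
\label{sec:results}

We follow the terminology of \cite{R}. A sequence $(w_k)_{k\ge1}$ in a
monoid is a \emph{Fibonacci sequence} if $w_{k+2}=w_{k+1}w_k$ for all
$k\ge1$. A Fibonacci sequence of non-empty words converges to an
infinite word. We reserve the notation $(w_k)$ for the one in
$\{a,b\}^*$ with $w_1=b$ and $w_2=a$, and we write
$f_{a,b}=abaab\dots$ for its limit.

Let $\cP$ be the set of non-singular $2\times2$ integer matrices which
are \emph{primitive}, that is, whose entries have no common factor. It
is a group when the ordinary product is followed by division by the
positive gcd of the entries. In our formulas, products and inverses are
always the ordinary ones. We write $\|A\|$ for the maximum norm of a
matrix or vector $A$, and $\tp{A}$ for its transpose. The constants
implied by $\ll$, $\asymp$ and $\cO$ never depend on the running
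indices.

\begin{definition}
A Fibonacci sequence $(W_k)_{k\ge1}$ in $\cP$ \emph{approximates} a real
number $\xi$ if it is unbounded and
\begin{equation}\label{eq:approx}
 \|W_{k+1}\|\asymp\|W_k\|^\gamma,\quad
 \|(\xi,-1)W_k\|\asymp\|W_k\|^{-1},\quad |\det W_k|\asymp1.
\end{equation}
It is \emph{admissible} if there is $N\in\cP$ with $\tp{N}\neq\pm N$ such
that all the matrices $\uy_k=W_kN_k$ are symmetric, where $N_k=N$ for
even $k$ and $N_k=\tp{N}$ for odd $k$. It is \emph{associated} to $\xi$
if it has both properties.
\end{definition}

Every extremal number has an associated sequence. This is part of
Theorem 2.1 of \cite{R}, which restates results of \cite{Rb,Rd} and
which we neither use nor reprove. The statements below are respectively
Theorems 2.3, 2.2 and 2.4 of \cite{R}. The first is the sufficient
condition, and its complete proof is in \S\ref{sec:C}.

\begin{theorem}[Roy]\label{thmC}
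Let $(W_k)_{k\ge1}$ be a Fibonacci sequence in $\cP$ associated to an
extremal number $\xi$, and let $\Phi\colon\{a,b\}^*\to\cP$ be the
morphism with $\Phi(w_k)=W_k$ for all $k$. Write $U_i$ for the image
under $\Phi$ of the prefix of length $i$ of $f_{a,b}$. Then
\begin{equation}\label{eq:main}
 \|(\xi,-1)U_i\|\asymp\frac{|\det U_i|}{\|U_i\|}\qquad(i\ge1).
\end{equation}
If the determinants $\det U_i$ are bounded, then $\xi$ is badly
approximable.
\end{theorem}

The case of unimodular matrices is treated in \S\ref{sec:B}.

\begin{theorem}[Roy]\label{thmB}
For a real number $\xi$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The number $\xi$ is extremal and has an associated Fibonacci
sequence in $\GL_2(\bZ)$.
\item[(ii)] The sequence of partial quotients of $\xi$ has a common tail
with the limit of a Fibonacci sequence $(v_k)_{k\ge1}$ of words on the
positive integers such that $v_1v_2\neq v_2v_1$.
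\end{itemize}
\end{theorem}

In \S\ref{sec:D}, we recover the fact that these numbers and their
images under rational linear fractional transformations do not exhaust
the badly approximable extremal numbers.

\begin{theorem}[Roy]\label{thmD}
There is a badly approximable extremal number whose orbit under
$\GL_2(\bQ)$ contains no extremal number with an associated Fibonacci
sequence in $\GL_2(\bZ)$.
\end{theorem}

We end this section with three immediate consequences of the definition.
Suppose that $(W_k)$ approximates $\xi$ and put $X_k=\|W_k\|$, a notation
that we keep throughout.

(a) By the first estimate in \eqref{eq:approx}, the unbounded sequence
$(X_k)$ tends to infinity, and $X_{k+1}\asymp X_kX_{k-1}$ since
$\gamma^2=\gamma+1$. The vectors $(\xi,-1)W_k$ are non-zero and tend to
$0$, so $\xi$ is irrational.

(b) No other number $\xi'$ satisfies $(\xi',-1)W_k\to0$, because the
first row of $W_k$ is a non-zero integer vector.

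(c) Let $P\in\GL_2(\bQ)$, and let $\eta$ be the number for which
$(\eta,-1)$ is proportional to $(\xi,-1)P$. The matrices $P^{-1}W_kP$
become primitive after multiplication by positive factors from a finite
set, equal to $1$ if $P\in\GL_2(\bZ)$. They then form a Fibonacci
sequence in $\cP$ which approximates $\eta$. Admissibility is preserved,
with $N$ replaced by a multiple of $P^{-1}N\,\tp{P}^{-1}$.

\section{Proof of Theorem \ref{thmC}}
\label{sec:C}

We call a real matrix \emph{positive} if all its entries are strictly
positive, and \emph{dominant} if moreover its upper left entry is
strictly larger than the others. Dominance will matter only in
\S\ref{sec:B}.

\begin{lemma}\label{lem:reduction}
Suppose that $(W_k)$ approximates $\xi=[a_0,a_1,a_2,\dots]$. There are
$n\ge2$ and $P\in\GL_2(\bZ)$ such that $(P^{-1}W_kP)$ approximates
$\eta=[0,a_{n+1},a_{n+2},\dots]$ and such that, for each large $k$, one
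of the matrices $\pm P^{-1}W_kP$ is dominant.
\end{lemma}

\begin{proof}
Let $\ux={}^t(1,\xi)$, let $\ur_k$ be the first row of $W_k$, and put
$t_k=\ur_k\ux$. By \eqref{eq:approx} we have
$W_k=\ux\ur_k+\cO(X_k^{-1})$, and so
\[
 W_kW_{k-1}=t_k\,\ux\ur_{k-1}+o(X_kX_{k-1}).
\]
This product is a non-zero integer multiple of $W_{k+1}$, so its norm is
at least $X_{k+1}\gg X_kX_{k-1}$. Hence $|t_k|\gg X_k$ for large $k$.
For these $k$, the rows $\us_k=\ur_k/t_k$ are bounded and satisfy
\[
 \us_k\ux=1\et t_k^{-1}W_k=\ux\us_k+o(1).
\]
Let $p_n/q_n$ denote the convergents of $\xi$, and put
\[
 P=\mat{q_n}{q_{n-1}}{p_n}{p_{n-1}}=\ux\,(q_n,q_{n-1})+\cO(1/q_n).
\]
Then $\us_kP=(q_n,q_{n-1})+\cO(1/q_n)$ uniformly in $k$. Fix $n\ge2$ for
which this error is at most $1/3$. As $q_n>q_{n-1}\ge1$, the row
$(\alpha_k,\beta_k)=\us_kP$ satisfies $\beta_k\ge2/3$ and
$\alpha_k\ge\beta_k+1/3$. The formula
$\xi=(p_n+\eta p_{n-1})/(q_n+\eta q_{n-1})$ means that
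$P\,{}^t(1,\eta)=\rho\ux$ with $\rho=q_n+\eta q_{n-1}$. Thus
$(P^{-1}W_kP)$ approximates $\eta$ by (c), and
\[
 \frac{\rho}{t_k}P^{-1}W_kP
 =\mat{\alpha_k}{\beta_k}{\eta\alpha_k}{\eta\beta_k}+o(1).
\]
Since $0<\eta<1$, this matrix is dominant for large $k$.
\end{proof}

For $\xi\in\bR$ and $U\in\GL_2(\bR)$, put
\[
 \delta_\xi(U)=\frac{\|(\xi,-1)U\|\,\|U\|}{|\det U|}.
\]
This positive number does not change when $U$ is multiplied by a
non-zero scalar, and \eqref{eq:main} says that $\delta_\xi(U_i)\asymp1$.

\begin{lemma}\label{lem:positive}
Let $A,B\in\GL_2(\bR)$ be positive, and let $V_j$ be the product of the
first $j$ terms of an infinite sequence of $A$'s and $B$'s. Then all
entries of $V_j$ are $\asymp\|V_j\|$, no two of the $V_j$ are
proportional, and there is a real number $\theta$ with
$\delta_\theta(V_j)\asymp1$ for $j\ge1$.
\end{lemma}

\begin{proof}
Let $\kappa$ bound the ratio of any two entries of $A$ or of $B$. Each
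row of $V_j$ is a non-negative combination of the rows of its last
factor, and each column is a non-negative combination of the columns of
its first factor. So two entries in the same row or column have ratio at
most $\kappa$, and all entries are at least $\kappa^{-2}\|V_j\|$.

Write $V_j=\mat{q}{q'}{p}{p'}$ and let $\cI_j$ be the closed interval
with end points $p/q$ and $p'/q'$. The columns of $V_{j+1}$ are strictly
positive combinations of those of $V_j$, so $\cI_{j+1}$ lies in the
interior of $\cI_j$. Thus no two of the $V_j$ are proportional, and the
intervals have a common point $\theta$. For this point,
\[
 \frac{|q\theta-p|}{q}+\frac{|q'\theta-p'|}{q'}
 =\Big|\frac pq-\frac{p'}{q'}\Big|=\frac{|\det V_j|}{qq'}.
\]
Since $q\asymp q'\asymp\|V_j\|$, this gives $\delta_\theta(V_j)\asymp1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
Take $P$ and $\eta$ from Lemma \ref{lem:reduction}. Fix an index $h$ and
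signs such that
\[
 A=\pm P^{-1}W_{h+1}P\et B=\pm P^{-1}W_hP
\]
are positive. Apply Lemma \ref{lem:positive} to the sequence
$A,B,A,A,B,\dots$ read from $f_{a,b}$. For $k>h$, the matrix
$P^{-1}W_kP$ is proportional to some $V_j$, so
$\|(\theta,-1)P^{-1}W_kP\|\ll X_k^{-1}$. Hence $\theta=\eta$ by (b).

The substitution $a\mapsto w_{h+1}$, $b\mapsto w_h$ sends $w_k$ to
$w_{k+h-1}$ and so fixes $f_{a,b}$. Every long enough prefix of
$f_{a,b}$ is therefore the image of a non-empty prefix, followed by a
word shorter than $w_{h+1}$. Thus, for large $i$, the matrix $U_i$ is
proportional to $PV_jR$ for some $j$ and some $R$ in a fixed finite
subset of $\GL_2(\bR)$. Since $(\xi,-1)P$ is proportional to
$(\eta,-1)$, we get
\[
 \delta_\xi(U_i)=\delta_\xi(PV_jR)\asymp\delta_\eta(V_j)\asymp1.
\]
The finitely many remaining indices affect only the constants. This
proves \eqref{eq:main}.

Suppose now that the $\det U_i$ are bounded, and put $U_0=I$. There is
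$c\ge1$ such that
\[
 \|(\xi,-1)U_i\|\le c\|U_i\|^{-1}\et\|U_i\|\le c\|U_{i-1}\|
 \qquad(i\ge1).
\]
The $U_i$ are unbounded, as they include $W_k$ for $k\ge2$. Given
integers $p$ and $q\ge1$, let $i$ be the first index with
$\|U_i\|\ge2cq$. Then $\|U_i\|\le2c^2q$. The vector
\[
 (p,-q)U_i=q\,(\xi,-1)U_i-(q\xi-p)\,(1,0)U_i
\]
is non-zero with integer entries, so $1\le1/2+2c^2q\,|q\xi-p|$. This
means that $|\xi-p/q|\ge1/(4c^2q^2)$, and $\xi$ is badly approximable.
\end{proof}

\section{Proof of Theorem \ref{thmB}}
\label{sec:B}

We begin with two lemmas that produce extremal numbers. The growth
estimate in the first one, and the passage from symmetric matrices to
solutions of \eqref{eq:DS} in the second, follow Roy \cite{Rb,Rd}.

\begin{lemma}\label{lem:construct}
A Fibonacci sequence $(W_k)$ of positive matrices in $\cP$ with bounded
determinants approximates some real number.
\end{lemma}

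\begin{proof}
Apply Lemma \ref{lem:positive} along $f_{a,b}$ with $A=W_2$ and $B=W_1$.
The $W_k$ with $k\ge2$ are proportional to distinct $V_j$. So they are
distinct, hence unbounded, their entries are $\asymp X_k$, and
$\|(\theta,-1)W_k\|\asymp X_k^{-1}$. The gcd of the entries of
$W_{k+1}W_k$ is bounded, since its square divides the determinant.
Therefore $X_{k+2}\asymp X_{k+1}X_k$. The numbers
$e_k=\log X_{k+1}-\gamma\log X_k$ thus satisfy
$e_{k+1}=-e_k/\gamma+\cO(1)$, and so they are bounded.
\end{proof}

In the next proof, the matrix $N$ is written down in terms of a
commutator. This explicit form of $N$ is due to Po\"els (\S3.1 of
\cite{Po}).

\begin{lemma}\label{lem:extremal}
If $(W_k)$ approximates $\xi$ and $W_1W_2\neq\pm W_2W_1$, then $(W_k)$ is
admissible and $\xi$ is extremal.
\end{lemma}

\begin{proof}
Put $J=\mat{0}{1}{-1}{0}$. A product $MJ$ is symmetric exactly when
$\tr M=0$, and skew-symmetric exactly when $M$ is scalar. The commutators
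\[
 K_k=W_k^{-1}W_{k+1}^{-1}W_kW_{k+1}\in\SL_2(\bQ)
\]
satisfy $K_{k+1}=K_k^{-1}$ by the recurrence relation, and they are not
scalar since $K_1\ne\pm I$. Define
\[
 N_k=(-1)^k\lambda\,(K_k-I)J,
\]
with $\lambda\in\bQ$ chosen so that $N=N_2$ is a primitive integer
matrix. Since $J\,\tp{K_k}=K_k^{-1}J$, we have $\tp{N_k}=N_{k+1}$. Since
$W_kK_k$ is conjugate to $W_k$, the trace of $W_k(K_k-I)$ vanishes, and
so $\uy_k=W_kN_k$ is symmetric. Moreover
$\|(\xi,-1)\uy_k\|\ll X_k^{-1}$.

The matrix $N$ is not skew-symmetric. As $\det(K_2-I)=-\tr(K_2-I)$, it
is symmetric if and only if it is singular. In that case the $\uy_k$,
being symmetric with the same kernel as $N$, would be non-zero integer
multiples of $N$. This would force $(\xi,-1)N=0$, which is impossible
since $\xi\notin\bQ$. So $(W_k)$ is admissible.

Write $\uy_k=\mat{y_0}{y_1}{y_1}{y_2}$. Then
\begin{equation}\label{eq:y}
 \|\uy_k\|\asymp X_k,\quad |y_0\xi-y_1|\ll X_k^{-1},\quad
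 |y_0\xi^2-y_2|\ll X_k^{-1}.
\end{equation}
For a suitable constant $c$, the point $(y_0,y_1,y_2)$ thus solves
\eqref{eq:DS} whenever $\|\uy_k\|\le X<\|\uy_{k+1}\|$. Enlarging $c$, we
get a non-zero solution for each $X\ge1$.

It remains to exclude that $\xi$ is quadratic, with conjugate $\bar\xi$
say. Put $L=(\xi,-1)$ and $\bar L=(\bar\xi,-1)$. The numbers
\[
 L\,\uy_k\,\tp{\bar L}=\xi\bar\xi\,y_0-(\xi+\bar\xi)y_1+y_2
\]
are rational with bounded denominators and tend to $0$, so they vanish
for large $k$. Then the rows $LW_k$ and $LW_{k+2}$ annihilate the same
non-zero column $N_k\,\tp{\bar L}$ and are proportional. Cancelling
$W_k$, we find that $L$ is a left eigenvector of $W_{k+1}$, and so is
$\bar L$ by conjugation. Hence the $W_k$ of large index commute, which
contradicts $K_k\neq I$.
\end{proof}

For a word $v=a_1\cdots a_n$ on the positive integers, put
\[
 \sigma(v)=\mat{a_1}{1}{1}{0}\cdots\mat{a_n}{1}{1}{0}
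 =\mat{q_n}{q_{n-1}}{p_n}{p_{n-1}},
\]
where $p_j/q_j=[0,a_1,\dots,a_j]$. This matrix is positive if $n\ge2$.
If $(v_k)$ is a Fibonacci sequence of non-empty words with limit
$v_\infty$, the usual estimate for convergents gives
\begin{equation}\label{eq:limit}
 (\theta,-1)\sigma(v_k)\to0\quad\text{for}\quad\theta=[0,v_\infty].
\end{equation}
We also recall a classical fact (compare Corollary 4.2 of \cite{R}).

\begin{lemma}\label{lem:euclid}
The morphism $\sigma$ is injective on non-empty words, and each dominant
matrix of $\GL_2(\bZ)$ is the image of such a word.
\end{lemma}

\begin{proof}
A rational number has exactly one continued fraction expansion of each
parity of length. Injectivity follows, since $\sigma(v)$ determines both
$q_n/p_n=[a_1,\dots,a_n]$ and $(-1)^n=\det\sigma(v)$. If
$U=\mat{q}{q'}{p}{p'}\in\GL_2(\bZ)$ is dominant, write
$q/p=[a_1,\dots,a_n]$ with $(-1)^n=\det U$. All $a_j$ are positive
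because $q/p>1$. Then $U$ and $\sigma(a_1\cdots a_n)$ have the same
first column and the same determinant, so $q'\equiv q_{n-1}\pmod q$.
Both numbers lie in $[1,q]$. So they are equal, and so are the two
matrices.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Assume (i), and take $P$ and $\eta$ from Lemma \ref{lem:reduction}. For a
fixed large $h$, Lemma \ref{lem:euclid} gives non-empty words $v_1$ and
$v_2$ such that $\sigma(v_k)=\pm P^{-1}W_{h+k-1}P$ for $k=1,2$. This
relation extends to the whole Fibonacci sequence $(v_k)$ that they
generate. By \eqref{eq:limit} and (b), we get $\eta=[0,v_\infty]$, so
$v_\infty$ is a tail of the expansion of $\xi$. If $v_1$ commuted with
$v_2$, it would commute with each $v_k$, giving $v_1v_\infty=v_\infty$
in the limit. Then $v_\infty$ would be periodic and $\xi$ would be
quadratic. This proves (ii).

Assume (ii). Then $v_1$ and $v_2$ are non-empty. Since $v_{k+1}$
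commutes with $v_{k+2}=v_{k+1}v_k$ only if it commutes with $v_k$, we
may drop the first two words and suppose that all $\sigma(v_k)$ are
positive. By Lemma \ref{lem:construct}, the sequence $(\sigma(v_k))$
approximates a real number, which is $[0,v_\infty]$ by \eqref{eq:limit}
and (b). Its first two terms do not commute, by Lemma \ref{lem:euclid},
and do not anticommute, by positivity. As the expansions of $\xi$ and
$[0,v_\infty]$ have a common tail, these numbers are equivalent under
$\GL_2(\bZ)$. By (c), a conjugate of $(\sigma(v_k))$ in $\GL_2(\bZ)$
therefore approximates $\xi$, and Lemma \ref{lem:extremal} gives (i).
\end{proof}

\section{Proof of Theorem \ref{thmD}}
\label{sec:D}

We need the uniqueness of the symmetric matrices attached to an extremal
number (Proposition 4.1 of \cite{Rd}). For completeness we prove it,
using the determinant estimate of \cite{DS}.

\begin{lemma}\label{lem:unique}
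Let $(\uy_k)$ and $(\uy'_j)$ be the symmetric matrices of two Fibonacci
sequences associated to the same number $\xi$. There is an integer $d$
such that $\uy'_j$ is a rational multiple of $\uy_{j+d}$ for all large
$j$.
\end{lemma}

\begin{proof}
The linear map $Y\mapsto\uy_k^{-1}Y\uy_{k-1}^{-1}$ sends $\uy_{k-1}$,
$\uy_k$ and $\uy_{k+1}$ to $\uy_k^{-1}$, $\uy_{k-1}^{-1}$ and a non-zero
multiple of $N_k^{-1}$. The first two images are symmetric and the third
is not. For large $k$ the first two are not proportional, because
$|\det\uy_k|\asymp1$ while $X_k/X_{k-1}\to\infty$. So $\uy_{k-1}$,
$\uy_k$ and $\uy_{k+1}$ are linearly independent.

View symmetric integer matrices as points $(y_0,y_1,y_2)$ of $\bZ^3$.
Both sequences satisfy estimates of the form \eqref{eq:y}. In the
coordinates $(y_0,\,y_0\xi-y_1,\,y_0\xi^2-y_2)$, we see that any three
of their terms, with norms $Y_1\le Y_2\le Y_3$, have determinant
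$\cO(Y_3/(Y_1Y_2))$. For large $j$, choose $k=k(j)$ with
$X_k^{4/5}\le\|\uy'_j\|<X_{k+1}^{4/5}$. Then
\begin{align*}
 |\det(\uy_{k-1},\uy_k,\uy'_j)|&\ll X_k^{6/5-\gamma}+X_k^{-\gamma/5},\\
 |\det(\uy_k,\uy_{k+1},\uy'_j)|&\ll X_k^{\gamma-9/5}.
\end{align*}
These integers vanish for large $j$. So $\uy'_j$ lies in two planes
which meet along the line spanned by $\uy_k$. As
$|\det\uy'_j|\asymp|\det\uy_k|$, we get $\|\uy'_j\|\asymp X_{k(j)}$.
Hence $X_{k(j+1)}\asymp X_{k(j)}^\gamma\asymp X_{k(j)+1}$, and so
$k(j+1)=k(j)+1$ for all large $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmD}]
We take the case $m=2$ of Roy's example (\S6 of \cite{R}), namely the
Fibonacci sequence in $\cP$ that starts with
\[
 W_1=\mat{2}{2}{1}{2}\et W_2=\mat{4}{2}{3}{2}.
\]
These matrices are positive, and $W_1W_2\neq\pm W_2W_1$. They have
determinant $2$ and reduce modulo $2$ to the same matrix of square zero.
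So each product $W_iW_j$ with $i,j\in\{1,2\}$ is twice an element of
$\SL_2(\bZ)$. Let $\Phi$ be as in Theorem \ref{thmC}. Grouping the
letters of a word $u$ in pairs, we find that $\det\Phi(u)$ is $1$ or $2$
according as $u$ has even or odd length. By Lemmas \ref{lem:construct}
and \ref{lem:extremal}, the sequence $(W_k)$ is associated to an
extremal number $\xi$. By Theorem \ref{thmC}, this number is badly
approximable.

Suppose that a number in the $\GL_2(\bQ)$-orbit of $\xi$ has an
associated sequence in $\GL_2(\bZ)$. By (c), $\xi$ then has an
associated sequence $(W'_j)$ in which each $|\det W'_j|$ is a square.
Lemma \ref{lem:unique} implies that $|\det W_k|$ is ultimately constant
modulo squares of non-zero rational numbers. This is false, since these
determinants are $2,2,1,2,2,1,\dots$.
\end{proof}

\end{document}
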